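\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newenvironment{Corollary}{\par\noindent{\bf Corollary. }\it}{\par\bigskip}
\newenvironment{Proof}{\par\noindent{\bf Proof.} }{\qquad$\Box$\par\medskip}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}

\title{Completeness theorem for the system of root functions of the Schr\"odinger operator with a monotone complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

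\maketitle
\begin{abstract}
Let $q=(1+o(1))(U+iV)$, where $U,V\ge0$ are nondecreasing and $\limsup x^{-\alpha}(U+V)>0$ for some $\alpha>0$. We prove that the root functions of $-d^2/dx^2+q$ on a semi-axis are complete for all but finitely many choices of the endpoint and the boundary condition. No smoothness is assumed and $\alpha$ may be arbitrarily small, while the Keldysh--Lidskii theory needs $\alpha>2/3$. Examples with purely imaginary potentials show that exceptions do occur, and that without monotonicity completeness can fail for every boundary condition.
\end{abstract}
\frenchspacing

\section{Introduction}

This paper deals with the operator
$$
\LL_{a,\eta}=-\frac{d^2}{dx^2}+q(x)
$$
in $L_2(a,+\infty)$, $a\ge0$, with the boundary condition $y'(a)=\eta y(a)$. Here $\eta\in\CC\cup\{\infty\}$, and $\eta=\infty$ stands for the Dirichlet condition. The potential is complex, locally bounded on $\RR_+=[0,+\infty)$, and tends to infinity. We ask whether the system of root functions (S.R.F.) of $\LL_{a,\eta}$ is complete. If it is not, we call the pair $(a,\eta)$ {\it exceptional}.

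The classical sufficient conditions come from the theory of Keldysh. If $\re q$ is bounded below and $\im q$ grows at least as $x^\alpha$, this theory gives completeness for $\alpha>2/3$ (Lidskii \cite{Lidskii}). In general, the numerical range has to lie in an angle smaller than $2\pi\alpha/(\alpha+2)$; see \cite[Theorem 2]{SS} and, for several dimensions, \cite{AH}.

The results beyond this angle that are known to us concern the Dirichlet problem with $q=cx^\alpha$. Savchuk and Shkalikov \cite{SS} treated $\alpha=1$, $|\arg c|<5\pi/6$. Tumanov \cite{T1,T2} proved completeness for $\alpha\in(0,2)$ and $|\arg c|<\theta_0(\alpha)$, where $2\pi\alpha/(\alpha+2)<\theta_0(\alpha)<\pi\alpha$. This gives a partial answer to the question of Almog \cite{Almog} about the potential $ix^\alpha$, $0<\alpha\le2/3$, but it cannot reach $\alpha\le1/2$. These proofs depend on the analyticity and homogeneity of $x^\alpha$.

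We show that the exponent $2/3$ can be removed for general potentials. The property responsible for completeness is monotonicity. Assume that
\begin{equation}
\label{hyp}
\begin{gathered}
q(x)=(1+o(1))\bigl(U(x)+iV(x)\bigr)\quad\mbox{as }x\to+\infty,\\
U,V\ge0\mbox{ are nondecreasing},\qquad\limsup_{x\to+\infty}\frac{U(x)+V(x)}{x^\alpha}>0.
\end{gathered}
\end{equation}

\begin{Theorem}
\label{th1}
Let \eqref{hyp} hold with some $\alpha>0$. Then the S.R.F. of $\LL_{a,\eta}$ is complete in $L_2(a,+\infty)$ for all pairs $(a,\eta)$ except finitely many. The number of exceptional pairs is bounded by a constant that depends only on $\alpha$.
\end{Theorem}
\begin{Corollary}
Let $V$ be any nondecreasing function with $V(x)\ge x^\alpha$ for some $\alpha>0$ and all large $x$. Then $-d^2/dx^2+iV$ has a complete S.R.F. on $\RR_+$ for all but finitely many boundary conditions, and on $[a,+\infty)$ with the Dirichlet condition for all but finitely many $a$.
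\end{Corollary}

For analytic potentials with power asymptotics there are no exceptions.

\begin{Theorem}
\label{th2}
Let $q$ extend holomorphically to a sector $|\arg(z-x_0)|<\pi/4$, $x_0\ge0$. Let $q(z)\sim cz^\alpha$ as $z\to\infty$ in this sector, where $\alpha>0$, $c\ne0$, $\re c\ge0$. Then the S.R.F. of $\LL_{a,\eta}$ is complete for every pair $(a,\eta)$.
\end{Theorem}

The case $q=ix^\alpha$, $a=0$, $\eta=\infty$, in which all root functions are eigenfunctions \cite[Lemma 1]{T2}, answers Almog's question in the affirmative.

The remaining two theorems show that Theorem \ref{th1} is sharp. First, neither monotonicity nor the sign condition on the real part can be dropped.

\begin{Theorem}
\label{th3}
For every sufficiently small $\delta>0$ there is $\alpha_0>0$ such that for $0<\alpha<\alpha_0$ and a suitable $\omega>0$ all pairs $(a,\eta)$ are exceptional for
$$
q(x)=ix^\alpha\bigl(1+\delta\cos(\omega x^{1+\alpha/2})+\delta\cos(2\omega x^{1+\alpha/2})\bigr).
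$$
The same holds for $q=cx^\alpha$ with $\pi/2<|\arg c|<\pi$ and $0<\alpha<\alpha_0(c)$.
\end{Theorem}

Second, the finite set in Theorem \ref{th1} can be nonempty. In fact, an arbitrarily small perturbation destroys the completeness for Almog's operator.

\begin{Theorem}
\label{th4}
For every sufficiently small $\alpha>0$ and every $\delta>0$ there is a real function $v\in C^1(\RR_+)$ such that $|v(x)|+|v'(x)|\le\delta e^{-x}$, the function $x^\alpha+v(x)$ increases, and the operator $-d^2/dx^2+i(x^\alpha+v(x))$ on $\RR_+$ with the Dirichlet condition has an incomplete S.R.F.
\end{Theorem}

As in \cite{SS,T1,T2}, we reduce completeness to a question about an entire function built from the Weyl solution. The main new step replaces the search for a ray of bounded growth by a reflection argument (Lemma \ref{lm3}). That lemma is in the spirit of the minimum modulus theorems of Beurling \cite{Beurling} and Hayman--Kjellberg \cite{HK}. Its proof uses Volberg's device \cite{Volberg} of making an almost holomorphic function holomorphic where it is not too small. The exceptional pairs are counted like the deficient values in Nevanlinna theory. The examples use pseudomodes \cite{Davies}, a complex slow variable as in the work of Fedotov and Klopp \cite{FK}, and the identity for squares of solutions known from inverse spectral theory \cite{PT}.

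\section{Auxiliary results}

The letters $C,c$ in estimates denote positive constants that may change from line to line. We write $r\gg1$ for ``all sufficiently large $r$''. Put
\begin{gather*}
l(y)=-y''+qy,\qquad [y_1,y_2]=y_1y_2'-y_1'y_2,\qquad |y|_x=|y(x)|+|y'(x)|,\\
\Lambda_\eps=\{-\eps<\arg\lambda<\pi/2+\eps\},\qquad
\mathcal{C}[f](z)=\frac1\pi\iint\frac{f(\zeta)}{z-\zeta}\,dA(\zeta),
\end{gather*}
where $dA$ is the area measure. If $f$ is bounded and integrable, then $\mathcal{C}[f]$ is bounded and continuous, and $\db\,\mathcal{C}[f]=f$.

The operator $\LL=\LL_{a,\eta}$ is defined by the form
$$
\int_a^{\infty}(|y'|^2+q|y|^2)\,dx+\eta|y(a)|^2,\qquad y',\ (1+|q|)^{1/2}y\in L_2(a,+\infty).
$$
For $\eta=\infty$ the last term is replaced by the condition $y(a)=0$. For all potentials in this paper, the form becomes closed and sectorial after multiplication by a unimodular constant. So $\LL$ has a compact resolvent $R(\lambda)$, and $\LL^*$ is the complex conjugate of $\LL$ \cite[Ch.~VI]{Kato}.

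Let $\varphi(x,\lambda)$, $x\in\RR_+$, be the solution of $l(y)=\lambda y$ with Cauchy data $(1,\eta)$ at $a$, or $(0,1)$ if $\eta=\infty$.

We use two elementary estimates. If $I$ is a closed interval of unit length and $x\in I$, then
\begin{equation}
\label{point}
|y|_x\le C\bigl(\|y\|_{L_2(I)}+\|y''\|_{L_2(I)}\bigr).
\end{equation}
If $l(y)=\lambda y$, $K\ge1$ and $|q-\lambda|\le K$ between $x$ and $x'$, then
\begin{equation}
\label{crude}
|y|_x\le\sqrt K\,e^{\sqrt K|x-x'|}\,|y|_{x'}.
\end{equation}

\begin{Lemma}[On the Weyl solution]
\label{lm1}
Let \eqref{hyp} hold. For every $\lambda$ the equation $l(y)=\lambda y$ has a solution $\psi\not\equiv0$, unique up to a factor, with $\psi',(1+|q|)^{1/2}\psi\in L_2(\RR_+)$. For $X\ge0$,
\begin{equation}
\label{energy}
-\psi'(X)\overline{\psi(X)}=\int_X^\infty\bigl(|\psi'|^2+(q-\lambda)|\psi|^2\bigr)\,dx.
\end{equation}
On the resolvent set of $\LL_{X,\infty}$ the normalization $\psi(X)=1$ makes $\psi$ holomorphic in $\lambda$. For $\lambda\notin\Lambda_\eps$, $|\lambda|\gg1$,
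\begin{equation}
\label{res}
\|R(\lambda)\|\le C/|\lambda|,\qquad |\psi|_a\le C|\lambda|\,|[\psi,\varphi]|.
\end{equation}
If $V\equiv0$, then $\Lambda_\eps$ can be replaced here by the sector $|\arg\lambda|<\eps$.
\end{Lemma}
\begin{Proof}
A given $\lambda$ lies in the resolvent set of $\LL_{X,\infty}$ for $X\gg1$. Take a smooth compactly supported $\chi$ with $\chi(X)=1$, put $\psi=\chi-(\LL_{X,\infty}-\lambda)^{-1}(l-\lambda)\chi$ for $x\ge X$, and continue this solution to $\RR_+$. This gives existence, uniqueness and holomorphy. Integration by parts gives \eqref{energy}.

The numerical range of $\LL$ lies in a translate of $\Lambda_{\eps/2}$ (of the sector $|\arg\lambda|<\eps/2$ if $V\equiv0$). This gives the first estimate in \eqref{res}. Now choose $\chi$ with $[\chi,\varphi](a)=1$ and put $D=[\psi,\varphi]$. Then $\psi-D\chi$ satisfies the boundary condition, so it equals $-DR(\lambda)(l-\lambda)\chi$. Hence $\|\psi\|_{L_2(a,\infty)}\le C|D|$, and \eqref{point} gives the second estimate.
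\end{Proof}

\begin{Lemma}[On exceptional pairs]
\label{lm2}
A pair $(a,\eta)$ is exceptional if and only if $u(\lambda)=R(\lambda)f$ is entire for some $f\ne0$. One can take $\|f\|\le1$ and $\sup|f|\le1$.

Let \eqref{hyp} hold, and define the entire function $F$ by
$$
u(a,\lambda)=F(\lambda)\varphi(a,\lambda),\qquad u'(a,\lambda)=F(\lambda)\varphi'(a,\lambda).
$$
Then $F$ is bounded outside each $\Lambda_\eps$,
\begin{equation}
\label{green}
F(\lambda)\,[\psi,\varphi]=\int_a^\infty f\psi\,dx,
\end{equation}
and $B(r)=\max_{|\lambda|\le r}\ln|F(\lambda)|$ satisfies $B(r)/r\to+\infty$.
\end{Lemma}
\begin{Proof}
Since $\LL^*$ is the complex conjugate of $\LL$, the function $\bar f$ is orthogonal to the S.R.F. exactly when all Riesz projections of $\LL$ annihilate $f$. This means that $R(\lambda)f$ has no poles. The property is preserved when $f$ is replaced by the bounded function $R(\lambda_0)f$.

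As $\LL u=\lambda u+f$, estimate \eqref{point} shows that $u(x,\lambda)$ and $u'(x,\lambda)$ are entire for each $x$. By \eqref{res} they are bounded outside $\Lambda_\eps$. Formula \eqref{green} is Green's identity.

Suppose that $B(r)\le Cr$ for arbitrarily large $r$. The Phragm\'en--Lindel\"of principle in $\Lambda_\eps$ shows that $F$ is constant. The function $u_0=u-F\varphi$ solves $(l-\lambda)u_0=f$ with zero Cauchy data at $a$. By \eqref{crude}, $u(x,\lambda)$ has order at most $1/2$ for each $x$. By the same principle it does not depend on $\lambda$. Now \eqref{res} gives $u=0$ and $f=0$, a contradiction.
\end{Proof}

\begin{Lemma}[On the reflection]
\label{lm3}
Let $Q=[x_0,x_0+4]\times[y_0,y_1]$ be a rectangle in the plane of $z=x+iy$. Let $g\ge0$ be continuous on $Q$ and nonincreasing in $x$. Let $\Phi$ be a Lipschitz function on $Q$ such that
$$
|\Phi|\le e^{g}\mbox{ on }Q,\qquad |\db\Phi|\le e^{-g}\mbox{ a.e. on }Q,\qquad |\Phi|\le e^{-g}\mbox{ for }x=x_0.
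$$
Denote by $g_0$ and $g_1$ the maxima of $g$ on the lower side and on $Q$. Then
$$
\ln|\Phi(z)|\le 2g_0+2g_1e^{\pi(y-y_1)/8}+C\qquad\mbox{for }z\in Q,\ x\le x_0+2,
$$
where $C$ depends only on $Q$.
\end{Lemma}
\begin{Proof}
Let $\Omega=\{z\in Q:|\Phi|>e^{-g}\}$ and $\chi=\mathcal{C}[1_\Omega\,\db\Phi/\Phi]$. Then $|\chi|\le C_0$, where $C_0$ depends only on $Q$. The function $w=\ln|\Phi|-\re\chi-C_0$ is harmonic in the interior of $\Omega$, and
$$
w\le g\mbox{ on }Q,\qquad w\le-g\mbox{ on }Q\setminus\Omega.
$$
Put $p(y)=1+g_0+g_1e^{\pi(y-y_1)/8}$. Let $A$ be the maximum of $w/p$ on the left half of $Q$. It is enough to show that $A\le2$.

Suppose $A>2$, and let the maximum be attained at $z_*=x_*+iy_*$. Then $z_*\in\Omega$. It is an interior point of $Q$, since $w\le p$ on the left, lower and upper sides. Let $z'=2x_*-\bar z$ be the reflection in the line $x=x_*$. Let $G$ be the set of points $z$ such that both $z$ and $z'$ are interior points of $\Omega$. The function $v(z)=w(z)+w(z')$ is harmonic in $G$, and $z_*\in G$.

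We claim that $v\le Ap$ on $\partial G$. By symmetry we may assume that $z\in\partial G$ has $x\le x_*$. The left side of $Q$ does not meet $\Omega$, so one of three cases occurs.
\begin{itemize}
\item If $z\notin\Omega$, then $v(z)\le-g(z)+g(z')\le0$, by the monotonicity of $g$.
\item If $z'\notin\Omega$, then $v(z)\le w(z)\le Ap(y)$.
\item If $z$ lies on the lower or upper side, then $v(z)\le2p(y)$.
\end{itemize}
The harmonic function $1+g_0+\sqrt2\,g_1e^{\pi(y-y_1)/8}\cos\frac{\pi(x-x_*)}{8}$ lies between $p$ and $\sqrt2\,p$ on $G$. By the maximum principle, $2Ap(y_*)=v(z_*)\le\sqrt2Ap(y_*)$, which is absurd.
\end{Proof}

\section{The proof of Theorem \ref{th1}}

In this section \eqref{hyp} holds. Put $W=U+iV$ and
$$
N(r)=\sup\{x:U(x)+V(x)\le r\},\qquad r\ge r_0,
$$
where $r_0$ is so large that $N(r_0)\ge1$. The function $N$ is nondecreasing and unbounded. On $[0,N(r))$ we have $|W|\le r$, and $q-W=o(r)$ uniformly as $r\to+\infty$.

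We fix an exceptional pair and take $f,u,F,B$ from Lemma \ref{lm2}. Constants and the meaning of $r\gg1$ may depend on these data unless we say otherwise.

The idea is as follows. By \eqref{green}, $|F|$ is roughly at most $e^h/d$. Here $h$ is a WKB exponent, and $d$ measures how far $\psi$ is from satisfying the boundary condition. On the other hand, $F$ is close to a function $\Phi$ such that $\db\Phi$ is of size at most $e^{-h}$, and so is $\Phi$ itself just to the left of the imaginary axis. The monotonicity of the potential makes $h$ nonincreasing in $\re\lambda$. By Lemma \ref{lm3}, either $F$ is far smaller than $e^h$ allows, or $d$ is exponentially small on a set of positive density. We exclude the first possibility. The second can occur only for finitely many pairs.

The proof has five steps.
\begin{itemize}
\item {\bf Step 1}. Choice of scales $r_n$ and an upper bound for $B$.
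\item {\bf Step 2}. Approximation of $F$.
\item {\bf Step 3}. A lower bound for $B(r_n)$.
\item {\bf Step 4}. Exponential growth rates of solutions.
\item {\bf Step 5}. Application of Lemma \ref{lm3} and the count of exceptional pairs.
\end{itemize}

\subsection{Step 1. The scales and the upper bound}

The following scales are a variant of P\'olya peaks. They do not depend on $(a,\eta)$.

\begin{Proposition}
\label{pr1}
Let $\kappa=40/\alpha$. There is a sequence $r_n\to+\infty$ such that
\begin{equation}
\label{scales}
\begin{aligned}
N(tr_n)&\ge t^\kappa N(r_n),&& r_0/r_n\le t\le1,\\
N(tr_n)&\le t^\kappa N(r_n),&& 1\le t\le n.
\end{aligned}
\end{equation}
\end{Proposition}
\begin{Proof}
The function $\nu(s)=\ln N(e^s)\ge0$ is nondecreasing. By \eqref{hyp}, $\nu(S)\le2S/\alpha$ for some arbitrarily large $S$. Consider the closed intervals $I\subset[\ln r_0,S]$ on which the increment of $\nu$ exceeds $\kappa|I|$. By the Vitali covering lemma, their union has measure at most $5\nu(S)/\kappa\le S/4$. So some $s\in[S/3,2S/3]$ belongs to none of them. For sufficiently large $S$ we can take $r_n=e^s$.
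\end{Proof}

Put $k_n=N(r_n)\sqrt{r_n}$. By \eqref{scales}, $N(r_n)\le Cr_n^\kappa$. Thus $e^{C\sqrt{r_n}}$ and all fixed powers of $r_n$ and $N(r_n)$ are $e^{o(k_n)}$.

\begin{Proposition}
\label{pr2}
For $r\gg1$ we have $B(r)\le80N(32r)\sqrt r$.
\end{Proposition}
\begin{Proof}
Let $X=N(32r)$ and $|\lambda|<8r$. Then $\re\{(1-i)(q-\lambda)\}\ge1$ for $x>X$. So $\lambda$ lies in the resolvent set of $\LL_{X,\infty}$, and by \eqref{energy}
$$
-\re\bigl\{(1-i)\psi'(X)\overline{\psi(X)}\bigr\}\ge\int_X^\infty|\psi|^2dx.
$$
Hence we can normalize $\psi$ holomorphically by $\psi(X)-(1-i)\psi'(X)=1$. Taking the squared modulus of this relation, we get $1/2\le|\psi|_X\le2$ and $\int_X^\infty|\psi|^2dx\le1$.

On $[0,X)$ we have $|q-\lambda|\le48r$. Put $K=3X\sqrt{8r}$. By \eqref{crude}, the holomorphic functions $G=\int_a^\infty f\psi\,dx$ and $D=[\psi,\varphi]$ are bounded by $e^K$. By \eqref{crude} and \eqref{res}, $|D(-r)|\ge e^{-K}$. Since $F=G/D$, Jensen's formula shows that the mean of $\ln^+|F|$ over the circle $|\lambda+r|=4r$ is at most $3K$. Therefore $\ln|F|\le9K$ for $|\lambda+r|\le2r$.
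\end{Proof}

\subsection{Step 2. Approximation of $F$}

Fix $\eps\in(0,1/4)$ and $T\ge4$. We call $(X,\lambda)$ {\it admissible at the scale $r$} if
$$
|\lambda|\le Tr,\qquad a+1\le X\le N(2Tr),\qquad V(x)\le\im\lambda-\eps r\mbox{ for }x<X.
$$
Put $\tau=\eps/(8T)$, $\omega=\tau+i$ and
$$
E(x,\lambda)=\varphi(x,\lambda)+\omega\varphi'(x,\lambda),\qquad
\Phi(x,\lambda)=\frac{u(x,\lambda)+\omega u'(x,\lambda)}{E(x,\lambda)}.
$$

\begin{Proposition}
\label{pr3}
For $r\gg1$, at all admissible points $(X,\lambda)$,
\begin{gather}
\label{Elow}
\re(\omega\varphi'\bar\varphi)>0,\qquad |E|\ge e^{c\sqrt r(X-a-1)},\\
\label{PhiF}
|\Phi-F|\le e^{C\sqrt r},\qquad |\partial_X\Phi|\le Cr/|E|\quad\mbox{(for a.e. $X$)},\\
\label{Phileft}
|\Phi|\le C/|E|\quad\mbox{if }\re\lambda\le-\eps r.
\end{gather}
The constant $c$ depends only on $\eps$ and $T$.
\end{Proposition}
\begin{Proof}
On $[a,X)$ we have $|q-\lambda|\le4Tr$. Hence
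$$
\re\{\omega(q-\lambda)\}=\tau\re(q-\lambda)+\im(\lambda-q)\ge\eps r/4.
$$
For $J=\re(\omega\varphi'\bar\varphi)$ this gives
$$
J'\ge\tau|\varphi'|^2+\frac{\eps r}4|\varphi|^2\ge\frac12\sqrt{\tau\eps r}\,J.
$$
Let $a_1=a+c'/\sqrt r$ with a small $c'>0$. If $\eta\ne\infty$, then $|\varphi|\ge1/2$ on $[a,a_1]$. So $J(a_1)-J(a)\ge c\sqrt r$, while $J(a)$ does not depend on $r$. If $\eta=\infty$, then $J(a)=0$ and $|\varphi'|\ge1/2$ on $[a,a_1]$. In both cases $J(a_1)\ge c/\sqrt r$, and
$$
J(x)\ge\frac12\int_a^xJ'\,dx\ge\int_a^x|\varphi|^2dx,\qquad a_1\le x\le X.
$$
The differential inequality shows that $J(a+1)\ge1$ and that $J$ then grows exponentially. Since $|E|^2=|\varphi|^2+|\omega\varphi'|^2+2J$, we obtain \eqref{Elow}.

We have $[u,\varphi](x)=\int_a^xf\varphi\,dx$, so $|[u,\varphi]|\le J^{1/2}\le|E|$. Differentiation gives
$$
\partial_x\Phi=-\frac{\omega f}{E}+\frac{(\omega^2(q-\lambda)-1)[u,\varphi]}{E^2},
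$$
which proves the bound for the derivative. At $x=a+1$ we have $\Phi-F=(u_0+\omega u_0')/E$, with $u_0$ as in Lemma \ref{lm2}. By \eqref{crude} this is at most $e^{C\sqrt r}$ in modulus. Integrating the derivative from $a+1$ to $X$ with the help of \eqref{Elow}, we get \eqref{PhiF}.

If $\re\lambda\le-\eps r$, then $\|u\|\le C/r$ by \eqref{res}. Now \eqref{point} on $[X-1,X]$ gives $|u|_X\le C$, and \eqref{Phileft} follows.
\end{Proof}

\subsection{Step 3. The lower bound}

\begin{Proposition}
\label{pr4}
There is $c_0>0$, depending only on $\alpha$, such that $B(r_n)>c_0k_n$ for $n\gg1$.
\end{Proposition}
\begin{Proof}
Consider the rectangle $P=\{|\re\lambda|\le2r,\ |\im\lambda|\le3\eps r\}$. Choose $\eps=\eps(\alpha)$ so small that the harmonic measure of its vertical sides is at most $4^{-\kappa-2}$ at the points with $|\re\lambda|\le r$. We claim that there are $c_1=c_1(\alpha)>0$ and $r_*$ such that for $r\ge r_*$
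\begin{equation}
\label{drop}
B(4r)\le c_1N(\eps r)\sqrt r\quad\Longrightarrow\quad B(r)\le4^{-\kappa-1}B(4r).
\end{equation}

Apply Proposition \ref{pr3} with $T=4$ and $X=N(\eps r)$. The function $\Phi(X,\cdot)$ is holomorphic for $|\lambda|<4r$, $\im\lambda>2\eps r$. There $\ln|\Phi|\le2B(4r)$, because $B(r)/r\to\infty$. On the disc $|\lambda+2r-2ir|\le r$ we have $\ln|\Phi|\le-cX\sqrt r/2$, by \eqref{Elow} and \eqref{Phileft}. The two constants theorem gives $c_1=c_1(\eps)>0$ such that
$$
\ln|\Phi|\le2B(4r)-2c_1X\sqrt r\qquad\mbox{for }|\lambda|\le3r,\ \im\lambda\ge3\eps r.
$$
Under the assumption in \eqref{drop}, estimate \eqref{PhiF} now yields $\ln|F|\le C\sqrt r$ on this set. For $|\lambda|\le3r$, $\im\lambda\le-3\eps r$ the function $F$ is bounded. The maximum principle in $P$ gives $B(r)\le C\sqrt r+4^{-\kappa-2}B(4r)$, and \eqref{drop} follows.

We may assume $\eps r_*\ge r_0$ and $B(r_*)\ge1$. Put $c_0=c_1\eps^\kappa4^{-\kappa-1}$, and suppose that $B(r_n)\le c_0k_n$. We show by induction that
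\begin{equation}
\label{ind}
B(4^{-j}r_n)\le c_04^{-(\kappa+1)j}k_n\qquad\mbox{as long as }4^{-j}r_n\ge r_*.
\end{equation}
For $r=4^{-j-1}r_n\ge r_*$, inequality \eqref{scales} gives $N(\eps r)\sqrt r\ge\eps^\kappa4^{-(\kappa+1)(j+1)}k_n$. So \eqref{ind} for $j$ implies the assumption in \eqref{drop}, and hence \eqref{ind} for $j+1$. The last value of $j$ gives
$$
1\le B(r_*)\le c_0(4r_*/r_n)^{\kappa+1}k_n\le Cr_n^{-1/2},
$$
which is false for $n\gg1$.
\end{Proof}

\subsection{Step 4. Growth rates of solutions}

Let $\gamma(\zeta)=|\im\sqrt\zeta|=\sqrt{(|\zeta|-\re\zeta)/2}$. This function is nonincreasing in $\re\zeta$, and $|\gamma(\zeta)-\gamma(\zeta')|\le|\zeta-\zeta'|^{1/2}$. Put $\zeta^+=\max(\re\zeta,0)+i\max(\im\zeta,0)$. For a fixed $T\ge10$ define
$$
X_n=N(2Tr_n),\qquad h(\lambda)=\int_0^{X_n}\gamma\bigl((\lambda-W(x))^+\bigr)\,dx.
$$
The function $h$ is nonnegative, nonincreasing in $\re\lambda$, and zero for $\im\lambda\le0$. For $n\gg1$,
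\begin{equation}
\label{hold}
X_n\sqrt{r_n}\le(2T)^\kappa k_n,\qquad |h(r_nz)-h(r_nz')|\le(2T)^\kappa k_n|z-z'|^{1/2}.
\end{equation}

\begin{Proposition}
\label{pr5}
Uniformly in $|\lambda|\le Tr_n$,
\begin{equation}
\label{psiup}
\|\psi\|_{L_2(\RR_+)}\le e^{h(\lambda)+o(k_n)}|\psi|_0.
\end{equation}
For a fixed $\eps$, uniformly in the points $(X,\lambda)$ admissible at the scale $r_n$,
\begin{equation}
\label{Esharp}
\ln|E(X,\lambda)|\ge\int_0^X\gamma(\lambda-W)\,dx-o(k_n).
\end{equation}
\end{Proposition}
\begin{Proof}
Write $r=r_n$ and fix $\delta\in(0,1)$. By monotonicity, $[0,X_n)$ splits into at most $2T/\delta+1$ intervals on each of which the oscillation of $W$ is at most $\delta r$. On such an interval take a point $\xi$ and a number $s$ with $s^2=W(\xi)-\lambda$, $\re s\ge0$. If $|s|^2<\delta r$, replace $s$ by $\sqrt{\delta r}$. For $n\gg1$, on this interval
$$
|s|\ge\sqrt{\delta r},\qquad|q-\lambda-s^2|\le4\delta r,\qquad|\re s-\gamma(\lambda-W)|\le2\sqrt{\delta r}.
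$$
If $l(y)=\lambda y$, then $Y_\pm=y'\pm sy$ satisfy
\begin{equation}
\label{Ypm}
Y_\pm'=\pm sY_\pm+(q-\lambda-s^2)y,\qquad y=(Y_+-Y_-)/(2s).
\end{equation}
So the logarithmic derivative of $|Y_+|+|Y_-|$ is at most $\gamma(\lambda-W)+6\sqrt{\delta r}$. Passing between this quantity and $|y|_x$ at the ends of the intervals costs a fixed power of $r$. Since $\delta$ is arbitrary,
\begin{equation}
\label{yup}
|y|_x\le|y|_0\exp\Bigl\{\int_0^x\gamma(\lambda-W)\,dx+o(k_n)\Bigr\},\qquad x\le X_n.
\end{equation}

Let $Z$ be the infimum of those $x\ge0$ for which $U(x)>\re\lambda+\delta r$ or $V(x)>\im\lambda+\delta r$. Then $Z\le X_n$, and one of the two inequalities holds for all $x>Z$. Put $\tau'=\delta/(8T)$, and let $\omega'=1-i\tau'$ in the first case and $\omega'=\tau'-i$ in the second. For $x>Z$,
$$
\re\{\omega'(W-\lambda)\}\ge\tau'(U+V)+(1-\tau')\delta r-2\tau'Tr\ge\tau'|W|+\delta r/2.
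$$
Hence $\re\{\omega'(q-\lambda)\}\ge1$ there, and \eqref{energy} gives $\int_Z^\infty|\psi|^2dx\le|\psi|_Z^2$. For $x<Z$ we have $\gamma(\lambda-W)\le\gamma((\lambda-W)^+)+\sqrt{2\delta r}$. Now \eqref{psiup} follows from \eqref{yup}, again because $\delta$ is arbitrary.

To prove \eqref{Esharp}, take $\delta<\eps$ and split $[a+1,X)$ in the same way. Then $s=-i\sqrt{\lambda-W(\xi)}$ lies in the fourth quadrant and $|s|^2\ge\eps r$. So $\re(\omega s)\ge\tau|s|\ge\tau\sqrt{\eps r}$. By \eqref{Elow}, $\re(\omega\varphi'/\varphi)>0$. Thus $Y_+=\varphi'+s\varphi$ satisfies $|Y_+|\ge c\sqrt r|\varphi|$, where $c$ does not depend on $\delta$. By \eqref{Ypm},
$$
(\ln|Y_+|)'\ge\gamma(\lambda-W)-2\sqrt{\delta r}-4\delta\sqrt r/c.
$$
The quantities $|Y_+|$, $|\varphi|_x$ and $|E|$ differ by factors of at most $C\sqrt r$. Also $|E(a+1,\lambda)|\ge1$, and the integral in \eqref{Esharp} over $[0,a+1]$ is $O(\sqrt r)$. It remains to integrate and let $\delta\to0$.
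\end{Proof}

\subsection{Step 5. The count of exceptional pairs}

Put $d(\lambda)=|[\psi,\varphi]|/|\psi|_0$. This continuous function does not depend on the normalization of $\psi$.

\begin{Proposition}
\label{pr6}
There are $T,\sigma>0$, depending only on $\alpha$, such that for every exceptional pair and $n\gg1$ the set
$$
\mathcal{M}_n=\{|\lambda|\le Tr_n:\ d(\lambda)<e^{-\sigma k_n}\}
$$
has area at least $\sigma r_n^2$.
\end{Proposition}
\begin{Proof}
Let $\delta=c_0/6$. Choose $T\ge10$ and then $\eps\in(0,1/4)$ so that
\begin{equation}
\label{choice}
2(2T)^{\kappa+1}e^{\pi(1-T/4)/8}\le\delta,\qquad(2T)^\kappa\sqrt{3\eps}\le\delta.
\end{equation}
Let $\sigma\in(0,1)$. Suppose that the area of $\mathcal{M}_n$ is less than $\sigma r_n^2$ for infinitely many $n$, and consider only such $n\gg1$.

By \eqref{green} and \eqref{psiup}, $\ln|F|\le h+\sigma k_n+o(k_n)$ in the disc $|\lambda|\le Tr_n$ outside $\mathcal{M}_n$. For $|\lambda|\le Tr_n/2$, average the subharmonic function $\ln|F|$ over the disc of radius $\sigma^{1/4}r_n$ about $\lambda$. By \eqref{hold},
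$$
\ln|F(\lambda)|\le h(\lambda)+(2T)^\kappa\sigma^{1/8}k_n+\sigma k_n+\sigma^{1/2}B(Tr_n)+o(k_n).
$$
Propositions \ref{pr1} and \ref{pr2} give $B(Tr_n)\le80(32T)^{\kappa+1}k_n$. So we can fix $\sigma=\sigma(\alpha)$ such that
\begin{equation}
\label{Fup}
\ln|F(\lambda)|\le h(\lambda)+\delta k_n,\qquad|\lambda|\le Tr_n/2.
\end{equation}

Let $\lambda=r_nz$, $y=\im z$, and $Q=[-\eps,4-\eps]\times[3\eps,T/4]\subset\{|z|\le T/2\}$. Define
$$
N_1(t)=\sup\{x\le X_n:V(x)\le tr_n\},\qquad X(y)=\frac1\eps\int_{y-2\eps}^{y-\eps}N_1(t)\,dt.
$$
The function $X(y)$ is Lipschitz with constant $X_n/\eps$, and
$$
N(\eps r_n)\le N_1(y-2\eps)\le X(y)\le N_1(y-\eps).
$$
Thus $(X(y),\lambda)$ is admissible for $z\in Q$. For $x<X(y)$ we have $\gamma((\lambda-W)^+)\le\gamma(\lambda-W)$. For $X(y)<x<X_n$ we have $\im(\lambda-W)<2\eps r_n$, so $\gamma((\lambda-W)^+)\le\sqrt{\eps r_n}$. By \eqref{Esharp} and \eqref{choice},
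\begin{equation}
\label{Eh}
\ln|E(X(y),\lambda)|\ge h(\lambda)-\delta k_n,\qquad z\in Q.
\end{equation}

We apply Lemma \ref{lm3} to the functions
$$
e^{-2\delta k_n}\Phi(X(y),r_nz),\qquad g(z)=h(r_nz).
$$
Its first condition follows from \eqref{Fup} and \eqref{PhiF}. Since $\Phi$ is holomorphic in $\lambda$, the $\db$-derivative comes only from $X(y)$. So the second condition follows from \eqref{PhiF} and \eqref{Eh}. The third follows from \eqref{Phileft} and \eqref{Eh}. By \eqref{hold}, $g_0\le\delta k_n$ and $g_1\le(2T)^{\kappa+1}k_n$. The lemma, together with \eqref{choice} and \eqref{PhiF}, gives
$$
\ln|F(r_nz)|\le5\delta k_n+o(k_n),\qquad z\in Q,\ |z|\le1.
$$
The same bound holds in the rest of the unit disc. For $y\le3\eps$ it follows from \eqref{Fup}, since $h\le\delta k_n$ there. For $\re z\le-\eps$ the function $F$ is bounded. Hence $B(r_n)<c_0k_n$, contrary to Proposition \ref{pr4}.
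\end{Proof}

Now take two different exceptional pairs, with solutions $\varphi_1,\varphi_2$ and sets $\mathcal{M}_n^1,\mathcal{M}_n^2$. The Wronskian $\Delta(\lambda)=[\varphi_1,\varphi_2]$ is entire, and $\ln|\Delta|\le C\sqrt{|\lambda|}+C$. It is not identically zero. Indeed, it is a nonzero constant if the endpoints coincide. Otherwise it is the characteristic function of a problem with separated boundary conditions on a finite interval. By Jensen's formula, the mean of $|\ln|\Delta||$ over the disc $|\lambda|\le Tr_n$ is $O(\sqrt{r_n})=o(k_n)$.

On the other hand, the identity
$$
[\varphi_1,\varphi_2]\psi=[\psi,\varphi_2]\varphi_1-[\psi,\varphi_1]\varphi_2
$$
gives $\ln|\Delta|\le-\sigma k_n+o(k_n)$ on $\mathcal{M}_n^1\cap\mathcal{M}_n^2$. So this intersection has area $o(r_n^2)$. By Proposition \ref{pr6}, there are at most $\pi T^2/\sigma$ exceptional pairs. Theorem \ref{th1} is proved.

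\section{The proof of Theorem \ref{th2}}

By complex conjugation we may assume $0\le\arg c\le\pi/2$. Then \eqref{hyp} holds. Let $\theta=\arg c/(\alpha+2)<\pi/4$ and $x_1=\max(a,x_0)+1$.

For fixed $\lambda$, the Liouville--Green theorem \cite[Ch.~6]{Olver} gives a solution asymptotic to $(q-\lambda)^{-1/4}\exp(-\int\sqrt{q-\lambda}\,dz)$ in the sector $-\theta\le\arg(z-x_1)\le0$. The bounds for $q'$ and $q''$ needed here follow from Cauchy's estimates. As $\arg(c^{1/2}z^{1+\alpha/2})\in[0,\pi/4]$ in this sector, the solution and its derivative decay exponentially along both of its sides. So this solution is $\psi$, and $\psi(x_1+e^{-i\theta}t)$ is the Weyl solution for the potential
$$
e^{-2i\theta}q(x_1+e^{-i\theta}t)\sim|c|t^\alpha
$$
and the spectral parameter $e^{-2i\theta}\lambda$.

Apply the last statement of Lemma \ref{lm1} to the Dirichlet problem with this potential. Outside any sector about the ray $\arg\lambda=2\theta$, and for $|\lambda|\gg1$, the normalization $\psi(x_1)=1$ is holomorphic and $|\psi'(x_1)|\le C|\lambda|$. By \eqref{crude}, $|\psi|_0$ and $D=[\psi,\varphi]$ are bounded there by $e^{C\sqrt{|\lambda|}}$. By \eqref{crude} and \eqref{res}, $|D(-r)|\ge e^{-C\sqrt r}$.

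Thus, in the plane slit along that ray, the subharmonic functions $r_n^{-1/2}\ln|D(r_nz)|$ are locally uniformly bounded above, and they are bounded below at $z=-1$. Hence they are bounded in $L_1$ on compact sets. As $\sqrt{r_n}=o(k_n)$, the set $\mathcal{M}_n$ has area $o(r_n^2)$. By Proposition \ref{pr6}, the pair $(a,\eta)$ is not exceptional.

\section{The proof of Theorems \ref{th3} and \ref{th4}}

From now on only the notation of Section 2 is retained. Let $\alpha$ be small and
$$
\beta=1+\alpha/2,\qquad\eps=\alpha/\beta,\qquad\lambda=\lambda_0z^\eps,\qquad z=|z|e^{it},\quad|t|<2\pi.
$$
Here $z$ lies on the Riemann surface of the logarithm, and $\lambda_0\ne0$ will be chosen in each example. The map $z\mapsto\lambda$ is injective, so functions of $z$ are also functions of $\lambda$. The operators $\db$ and $\mathcal{C}$ act in $\lambda$. We put $\Delta_n=\{||z|-n|<1,\ |t|<4\}$ and fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$.

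Step 1 reduces incompleteness to the existence of good pseudomodes. Step 2, together with the Annex, proves Theorem \ref{th3}. Steps 3--5 prove Theorem \ref{th4}.

\subsection{Step 1. A sufficient condition for incompleteness}

\begin{Proposition}
\label{pr7}
For $n\gg1$ let $\Psi_n$ be a holomorphic function on $\Delta_n$ with values in the domain of $\LL$ (with the graph norm), and let $\Psi_n=\varphi$ on $[a,a+1]$. Suppose that
$$
\|\Psi_n\|\le e^{nH_+(t)},\quad\|(\LL-\lambda)\Psi_n\|\le e^{-nH_-(t)},\quad\|\Psi_n-\Psi_{n+1}\|\le e^{-nH_-(t)}
$$
wherever the left-hand sides are defined. Suppose also that $H_\pm$ are continuous and that for some $A>0$
\begin{equation}
\label{Acond}
A\cos t<H_-(t)\mbox{ for }|t|\le\pi,\qquad H_+(\pm\pi)<A.
\end{equation}
Then $(a,\eta)$ is exceptional.
\end{Proposition}
\begin{Proof}
For some $t_1\in(\pi,4)$ we have $A\cos t<H_-(t)$ if $|t|\le t_1$, and $A\cos t+H_+(t)<0$ if $\pi\le|t|\le t_1$. Take $\vartheta\in C_0^\infty(-t_1,t_1)$ equal to $1$ on $[-\pi,\pi]$. Take $\chi_0\in C_0^\infty(-1,1)$ with $\sum_n\chi_0(\cdot-n)=1$. For a large $n_0$ put
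$$
\tilde u(\lambda)=\vartheta(t)e^{Az}\sum_{n\ge n_0}\chi_0(|z|-n)\Psi_n(z),
$$
and extend $\tilde u$ by zero to $\CC$. For $n<|z|<n+1$, $n\ge n_0$, the $\db$-derivative of the sum is $(\Psi_n-\Psi_{n+1})\db\chi_0(|z|-n)$. By the assumptions, the functions $(\LL-\lambda)\tilde u$, $\db\tilde u$ and $(\LL-\lambda)\db\tilde u$ decay in norm faster than any power of $\lambda$. The function $\tilde u$ is unbounded on the ray $t=0$, since $\|\varphi\|_{L_2(a,a+1)}\ge c/|\lambda|$ by \eqref{point}.

Hence $u=\tilde u-\mathcal{C}[\db\tilde u]$ is a nonzero entire function with values in the domain of $\LL$. The entire function
$$
(\LL-\lambda)u=(\LL-\lambda)\tilde u-\mathcal{C}\bigl[(\LL-\lambda)\db\tilde u\bigr]+\frac1\pi\iint\db\tilde u\,dA
$$
is bounded, so it is a constant $f$. As the spectrum is discrete, $f\ne0$. Now apply Lemma \ref{lm2}.
\end{Proof}

In both examples we use a new variable $s=\mathrm{const}\cdot x^\beta$, two functions $y_\pm$ and a point $x_n$ with $s(x_n)<n$. We set
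\begin{equation}
\label{Psi}
\Psi_n=\begin{cases}\varphi,&x\le x_n,\\ A_+\chi(s-4n)y_++A_-\chi(s-n)y_-,&x\ge x_n,\end{cases}
\end{equation}
where the coefficients $A_\pm(z)$ match the Cauchy data at $x_n$.

\subsection{Step 2. Oscillating potentials}

Let $Q$ be a $2\pi$-periodic trigonometric polynomial without real zeros, with constant argument in $(0,\pi)$. Assume that there are a real $k_0$, $2k_0\notin\ZZ$, and a function $E(k)$ holomorphic near $k_0$ such that
\begin{equation}
\label{band}
\begin{gathered}
-y''+Qy=E(k)y\mbox{ has the Floquet multiplier }e^{2\pi ik},\\
E_0=E(k_0)\ne0,\qquad E'(k_0)\ne0,\\
\ln|E(k)|,\ k\in\RR,\mbox{ has a nondegenerate local minimum at }k_0.
\end{gathered}
\end{equation}

\begin{Proposition}
\label{pr8}
Under condition \eqref{band}, for all sufficiently small $\alpha$, every pair is exceptional for $q(x)=x^\alpha Q(x^\beta/\beta)$.
\end{Proposition}
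\begin{Proof}
The constants in $O(\cdot)$ depend only on $Q$ and $k_0$. We first take $\alpha$ small and then $n$ large. So powers of $n$ and constants depending on $\alpha$, $a$, $\eta$ are absorbed in $e^{O(\eps^3n)}$.

By \eqref{band}, $w=\ln(E(k)/E_0)=w_1(k-k_0)+w_2(k-k_0)^2+\dots$, where $w_1\ne0$ is purely imaginary and $\re w_2>0$. We invert this series, replacing $k$ by $-k$ if necessary. The Floquet exponent $\mu=ik$ takes the form
$$
\mu=ik_0+\mu_1w+\mu_2w^2+O(w^3),\qquad\mu_1>0,\quad\mu_2=\mu_1w_2/|w_1|^2.
$$
Put $m=\re\mu_2>0$, $t_0=-\im\mu_2/m$ and $\lambda_0=E_0\beta^\eps e^{i\eps t_0}$. In the variable $s=x^\beta/\beta$ the equation $l(y)=\lambda y$ becomes
$$
y_{ss}+\frac\eps{2s}y_s=(Q(s)-E_0e^w)y,\qquad w=\eps\Bigl(it_0+\ln\frac zs\Bigr).
$$
Let $z\in\Delta_n$ and $\xi=s/n$. We regard $w$ and $\mu$ as holomorphic functions of $\xi$ in the closed square $\mathcal{R}$ with diagonal $[\eps^3,5]$. There $w=O(\eps\ln(1/\eps))$.

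{\it Two solutions without reflection.} The multipliers $e^{\pm2\pi\mu}$ are distinct. So for small constant $w$ the equation $y_{ss}=(Q-E_0e^w)y$ has a fundamental matrix $\Pi(s,w)\diag(e^{\mu s},e^{-\mu s})$, where $\Pi$ is smooth and periodic in $s$ and holomorphic in $w$. For variable $w$, the substitution $(y,y_s)^T=\Pi Z$ gives
\begin{gather*}
Z_s=\bigl(\diag(\mu,-\mu)+n^{-1}\mathcal{B}(s,s/n)\bigr)Z,\\
\mathcal{B}(s,\xi)=(b_{jl})=\frac\eps\xi\,\Pi^{-1}\bigl(\partial_w\Pi-\diag(0,1/2)\Pi\bigr).
\end{gather*}
The ratio $\varrho=Z_2/Z_1$ satisfies
\begin{equation}
\label{ric}
\varrho_s+2\mu\varrho=n^{-1}\bigl(b_{21}+(b_{22}-b_{11})\varrho-b_{12}\varrho^2\bigr).
\end{equation}
Consider the Banach algebra of series $f=\sum_jf_j(\xi)e^{ijs}$ with the norm $\sum_j\max_{\mathcal{R}}|f_j|$, where the $f_j$ are continuous on $\mathcal{R}$ and holomorphic inside. The functions $b_{jl}$ are bounded in this algebra uniformly in $n$ and $z$. Define
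$$
(\mathcal{K}f)_j(\xi)=n\int_{\xi_j}^\xi\exp\Bigl\{-n\int_{\xi'}^\xi(ij+2\mu)\Bigr\}f_j(\xi')\,d\xi'.
$$
Here $\xi_j$ is the upper vertex of $\mathcal{R}$ if $j+2k_0>0$ and the lower vertex otherwise, and we integrate over a segment. Let $d_0$ be the distance from $2k_0$ to $\ZZ$. If $\mathbf{e}$ is the unit direction of the segment, then
$$
\re\{(ij+2\mu)\mathbf{e}\}\ge|j+2k_0|/\sqrt2-2|\mu-ik_0|\ge d_0/2.
$$
Hence $\|\mathcal{K}\|\le2/d_0$. For $\xi=s/n$ the function $\varrho=\mathcal{K}f$ solves $\varrho_s+2\mu\varrho=f$. By the contraction principle, \eqref{ric} has a solution of norm at most $C(\alpha)/n$, holomorphic in $z$. The ratio $Z_1/Z_2$ is treated in the same way.

Integrating the remaining scalar equations, we obtain solutions $y_\pm$ of $l(y)=\lambda y$ for $\eps^3n\le s\le5n$, holomorphic in $z\in\Delta_n$. The matrix with columns
$$
e^{\mp S}(y_\pm,\partial_sy_\pm)^T,\qquad S(s)=\int_{\eps^3n}^s\mu\,ds,
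$$
and its inverse are bounded uniformly in $n$, $s$ and $z$.

{\it The exponent.} For real $\xi\in[\eps^3,5]$,
$$
\re\mu=-\eps\mu_1\ln\xi+\eps^2\re\bigl\{\mu_2(it+it_0-\ln\xi)^2\bigr\}+O\bigl(\eps^3(1+|\ln\xi|^3)\bigr).
$$
So $\re\mu$ has the sign of $1-\xi$, except for $\xi=1+O(\eps)$, where $\re\mu=O(\eps^2)$. Thus, up to an error $O(\eps^3n)$, the function $\re S$ increases for $s\le n$ and decreases for $s\ge n$. Integration gives
\begin{align*}
\re S&=nH(t)+O(\eps^3n),&&n\le s\le n+2,\\
\re S&=4(1-\ln4)\eps\mu_1n+O(\eps^2n)\le-nH(t),&&4n\le s\le4n+5,
\end{align*}
where $H(t)=\eps\mu_1+\eps^2m(2+t_0^2-t^2)$. We used that $4(1-\ln4)<-3/2$.

{\it The pseudomodes.} Define $\Psi_n$ by \eqref{Psi} with $s(x_n)=\eps^3n$. On $[a,x_n]$ we have $q=O(|\lambda|)$, and $x_n\sqrt{|\lambda|}=O(\eps^{3-3\eps/2}n)=O(\eps^3n)$. By \eqref{crude}, $|\varphi|_x$ on this interval and $|A_\pm|$ are at most $e^{O(\eps^3n)}$. Therefore
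$$
\|\Psi_n\|\le e^{nH(t)+O(\eps^3n)},\qquad\|(\LL-\lambda)\Psi_n\|\le e^{-nH(t)+O(\eps^3n)}.
$$
The function $y=\Psi_n-\Psi_{n+1}$ is supported in $n\le s\le4n+5$. So it is recovered from $(\LL-\lambda)y$ by the Green kernel $y_+(\max(x,x'))\,y_-(\min(x,x'))/[y_+,y_-]$. This kernel is at most $e^{O(\eps^3n)}$ in modulus, because $\re S$ decreases there up to $O(\eps^3n)$. Hence $\|y\|\le e^{-nH(t)+O(\eps^3n)}$.

We can take $H_\pm=H\pm O(\eps^3)$ and $A=H(0)-m\eps^2$. Since $A$ has order $\eps$ and $\cos t\le1-t^2/5$ on $[-\pi,\pi]$, condition \eqref{Acond} holds for small $\eps$.
\end{Proof}

In the Annex we verify \eqref{band} for the potentials of Theorem \ref{th3}.

\subsection{Step 3. The solutions for the potential $ix^\alpha$}

We turn to Theorem \ref{th4}, so $a=0$ and $\eta=\infty$. For the potential $ix^\alpha$ the pseudomodes \eqref{Psi} narrowly miss condition \eqref{Acond}. We shall find a perturbation that makes the coefficient $A_-$ exponentially small near the ray $t=0$.

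The parameters are chosen in the following order: a small absolute constant $\tau>0$; a number $\nu>0$ with $\nu/\tau$ small; a small $\alpha$; a large $R_0$; a large $M$. The constants in $O(\nu)$, $O(\nu|z|)$ and $O(\nu n)$ are absolute. Other constants may depend on $\tau,\nu,\alpha,R_0$, but not on $M$.

Put $s=\eps x^\beta/(2\beta\sqrt\nu)$, and fix $\lambda_0$ by the relation $\lambda x^{-\alpha}=(\nu+i)(z/s)^\eps$. Let
$$
\Sigma=\{|z|>R_0,\ |t|<2\pi\}.
$$
For $z\in\Sigma$ and $\re x\ge0$, the arguments of $\lambda$ and $-ix^\alpha$ lie in $[-\pi/2-\nu/4,\pi/2-\nu/2]$. Hence $|\lambda-ix^\alpha|\ge c(|\lambda|+|x|^\alpha)$. The functions
$$
\mu=-i\sqrt{\lambda-ix^\alpha},\qquad S(x)=\int_0^x\mu\,dx
$$
are holomorphic, and $\re(i\mu)\ge c|\lambda|^{1/2}\ge1$. In particular,
\begin{equation}
\label{vert}
\partial(\re S)/\partial(\im x)\ge1.
\end{equation}

\begin{Proposition}
\label{pr9}
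The equation $y''=(ix^\alpha-\lambda)y$ has solutions $y_\pm$, holomorphic in $z\in\Sigma$, such that $y_\pm(0)=1$, the Wronskian $w=[y_-,y_+]$ satisfies $|w|\ge1$, and
$$
|y_\pm|_x\le(|\lambda|+|x|)^Ce^{\pm\re S(x)},\qquad\re x\ge0.
$$
For real $x$ with $s\le5|z|$, the functions $|y_\pm|e^{\mp\re S}$ lie between two positive constants, and
\begin{equation}
\label{ReS}
\re S=s\ln(e|z|/s)+O(\nu|z|).
\end{equation}
For $s\le3|z|/4$ the function $\re S$ increases.
\end{Proposition}
\begin{Proof}
Let $b=\mu'/(2\mu)$, so that $|b|\le C|x|^{\alpha-1}/(|\lambda|+|x|^\alpha)$. Consider the equations
$$
\varrho_\pm(x)=\int_{x\mp i\infty}^xe^{\mp2(S(x)-S(x'))}\,b(x')\bigl(1-\varrho_\pm^2(x')\bigr)\,dx',
$$
with integration over vertical rays. We solve them among bounded functions that are continuous for $\re x\ge0$ and holomorphic inside. By \eqref{vert}, the contraction principle gives solutions $\varrho_\pm=O(1/|\lambda|)$, holomorphic in $z$. They satisfy $\varrho_\pm'=\mp2\mu\varrho_\pm+b(1-\varrho_\pm^2)$. Therefore
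$$
y_\pm=\frac{1+\varrho_\pm(x)}{1+\varrho_\pm(0)}\exp\int_0^x\bigl(\pm\mu-b(1-\varrho_\pm)\bigr)dx
$$
are solutions, and $y_\pm'/y_\pm=\pm\mu(1-\varrho_\pm)/(1+\varrho_\pm)$. The bounds for $y_\pm$ and $w$ follow, since the integral of $|b|$ over $[0,x]$ is at most $C\ln(1+|x|^\alpha/|\lambda|)$.

For real $x$,
$$
\frac{\re S}{|z|}=\frac{2\sqrt\nu}\eps\int_0^{s/|z|}\im\sqrt{(\nu+i)e^{\eps(it-\ln\xi)}-i}\;d\xi.
$$
As $\eps\to0$, this tends to $\int_0^{s/|z|}(\nu t-\ln\xi)\,d\xi$ by dominated convergence, uniformly for $s\le5|z|$, $|t|\le2\pi$. This proves \eqref{ReS}. Finally, $\re\mu$ has the sign of $\im\lambda-x^\alpha$. For $s\le3|z|/4$ it is positive, because $(4/3)^\eps(\cos\eps t+\nu\sin\eps t)>1$.
\end{Proof}

\subsection{Step 4. Construction of the perturbation}

Put $\delta_1=e^{-M^2/2}$ and $\Theta(z)=\frac12\erfc(M-\sqrt{2\tau z})$. Recall that $|\erfc\zeta|\le|e^{-\zeta^2}|$ for $\re\zeta\ge0$, and $\erfc\zeta+\erfc(-\zeta)=2$. Using also $2M\sqrt{2\tau|z|}\le M^2/2+4\tau|z|$, we get
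\begin{equation}
\label{Theta}
\begin{aligned}
|\Theta|&\le2\delta_1e^{6\tau|z|}&&\mbox{in }\Sigma,\\
|\Theta|&\le\delta_1e^{-1.9\tau|z|}&&\mbox{for }6\le|t|<2\pi,\\
|1-\Theta|&\le e^{-1.5\tau|z|}&&\mbox{for }|t|\le1/2,\ |z|\ge R(M).
\end{aligned}
\end{equation}

Let $\mathcal{G}$ be the set of holomorphic functions $g$ in $\Sigma$ with $|g|\le2e^{\tau|z|}$. All estimates below are uniform in $g\in\mathcal{G}$. For $R>R_0$ and $6\le t_1<2\pi$, let $\Gamma(R,t_1)$ be the positively oriented boundary of the region $\{|z|>R,\ |t|<t_1\}$. For $x$ in the closed first quadrant define
$$
p(x)=\frac1{\pi i}\int_{\Gamma(R,t_1)}\frac{\Theta g}w\,\partial_x\bigl(y_-^2\bigr)\,d\lambda.
$$
By Cauchy's theorem and \eqref{Theta}, the integral does not depend on $R$ and $t_1$. It is holomorphic in $x$ inside the quadrant.

To estimate $p$, let $s=s(\re x)$ and take $R=\max(2R_0,s/\tau)$. By \eqref{vert} and \eqref{ReS}, on the contour $\re S(x)\ge s\ln(e/\tau)-O(\nu|z|)$. On the arc $|\Theta g|\le C\delta_1e^{7s}$, and on the rays $|\Theta g|\le2\delta_1e^{-0.9\tau|z|}$. Hence
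\begin{equation}
\label{pest}
|p(x)|\le C\delta_1(1+\im x)^Ce^{-2Ls},\qquad L=\ln(1/\tau)-3.
\end{equation}
The same bound holds for $p'$ on $\RR_+$. We assume that $\tau$ is so small that $L\ge7$.

On $\RR_+$ put $v=2\im p$ and $q=i(x^\alpha+v)$, so that $iv=p-\bar p$. For large $M$ we have $|v|+|v'|\le\min(\delta,\alpha/2)e^{-x}$, since $\beta>1$. In particular, $x^\alpha+v$ increases.

For this $q$, write $w\varphi=B_+y_++B_-y_-$ and $w\varphi'=B_+y_+'+B_-y_-'$. Then
\begin{equation}
\label{Bpm}
B_\pm(0)=\pm1,\qquad B_\pm'=\pm iv\,y_\mp\varphi.
\end{equation}
For $s\le3|z|/4$ the function $\re S$ increases. So $K=|B_+|+|B_-|e^{-2\re S}$ satisfies $K(x)\le2+C\int_0^x|v|K\,dx$ there. For large $M$ this gives $K\le3$ and $B_+=1+O(\delta_1)$. The ratio $d=B_-/B_+$ is therefore holomorphic in $z$, and
\begin{equation}
\label{deq}
d(0)=-1,\qquad d'=-iv(y_++dy_-)^2/w,\qquad|dy_-|\le C|y_+|.
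\end{equation}
Define $X=X(z)$ by $s(X)=|z|/2$, and put $D(z)=d(X(z),z)$. By \eqref{ReS}, $\re S(X)\le0.9|z|$.

\begin{Proposition}
\label{pr10}
For $M\gg1$ there is $g\in\mathcal{G}$ such that, for $|z|\gg1$,
$$
|D|\le Ce^{7\tau|z|}\mbox{ in }\Sigma,\qquad|D|\le Ce^{-\tau|z|/2}\mbox{ for }|t|\le1/2.
$$
\end{Proposition}
\begin{Proof}
We first show that for every $g\in\mathcal{G}$
\begin{equation}
\label{Dmain}
|D+1-\Theta g|\le C\delta_1e^{\tau|z|/2},\qquad|\db D|\le C\delta_1e^{-|z|},\qquad z\in\Sigma.
\end{equation}
The second estimate follows from $\db D=d'(X)\,\db X$, \eqref{deq} and \eqref{pest}. For the first one, \eqref{deq} gives
\begin{equation}
\label{three}
D+1=-\frac1w\int_0^Xp\,y_+^2dx+\frac1w\int_0^X\bar p\,y_+^2dx+O\Bigl(\int_0^X|vd|\,dx\Bigr).
\end{equation}

{\it The first term.} Let $\tilde y=y_-(x,\lambda')$ and $y=y_+(x,\lambda)$. Since $[\tilde y,y]'=(\lambda'-\lambda)\tilde yy$,
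$$
2(\tilde y^2)'y^2=\Bigl(\tilde y^2y^2-\frac{[\tilde y,y]^2}{\lambda'-\lambda}\Bigr)'.
$$
Take the contour $\Gamma=\Gamma(|z|/(2\tau),6)$, which does not enclose $\lambda$. Then
$$
\int_0^Xp\,y_+^2dx=\frac1{2\pi i}\int_\Gamma\frac{\Theta g}w(\lambda')\Bigl(\tilde y^2y^2-\frac{[\tilde y,y]^2}{\lambda'-\lambda}\Bigr)\Bigr|_{x=0}^{x=X}d\lambda'.
$$
The contribution of $x=X$ is estimated as in \eqref{pest}. It is $O(\delta_1e^{(2-L)|z|})$.

In the contribution of $x=0$ we move the contour to $\Gamma(R,t_1)$. We choose $R\in\{2R_0,3R_0\}$ and $t_1\in\{6,\,6.1\}$ so that $||z|-R|\ge R_0/2$ and $||t|-t_1|\ge1/20$. The integral over the new contour is $O(\delta_1|z|^C)$. If this contour encloses $\lambda$, the pole adds the term $-\Theta gw$. If it does not, then $\Theta g=O(\delta_1)$ at $z$ by \eqref{Theta}. In both cases the first term in \eqref{three} equals $\Theta g+O(\delta_1|z|^C)$.

{\it The second term.} The function $\overline{p(\bar x)}\,y_+^2(x)$ is holomorphic in the fourth quadrant. By \eqref{vert} and \eqref{pest} it decays exponentially as $\im x\to-\infty$. So the integral over $[0,X]$ is the difference of the integrals over the vertical rays going down from $0$ and from $X$. These are $O(\delta_1|z|^C)$ and $O(\delta_1e^{(2-L)|z|})$.

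{\it The third term.} By \eqref{deq}, $|d(x)|\le1+C\int_0^x|v||y_+|^2dx$. By \eqref{pest}, $\int_x^\infty|v|\,dx\le C\delta_1e^{-2Ls}$. Changing the order of integration, we obtain
$$
\int_0^X|vd|\,dx\le C\delta_1+C\delta_1^2\int_0^Xe^{2\re S-4Ls}dx.
$$
The maximum of $2s\ln(e|z|/s)-4Ls$ over $s>0$ is $2e^{-2L}|z|=2e^6\tau^2|z|$. Since $\tau$ and $\nu/\tau$ are small, this term is $O(\delta_1e^{\tau|z|/2})$. This proves \eqref{Dmain}.

Now define
$$
\mathcal{T}g=\Theta g-D+e^{-\tau z}\,\mathcal{C}\bigl[1_\Sigma\,e^{\tau z}\,\db D\bigr].
$$
This function is holomorphic in $\Sigma$. By \eqref{Dmain}, $|\mathcal{T}g|\le1+C\delta_1e^{\tau|z|}$. So $\mathcal{T}$ maps $\mathcal{G}$ into itself for large $M$. The set $\mathcal{G}$ is convex, and it is compact in the topology of locally uniform convergence. The map $\mathcal{T}$ is continuous. Indeed, if $g_j\to g$, then the corresponding functions $p$, $D$, $\db D$ and $\mathcal{T}g_j$ converge pointwise by dominated convergence, and Montel's theorem applies.

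By the Schauder--Tychonoff theorem, $\mathcal{T}$ has a fixed point $g$. For this point
$$
D=(\Theta-1)g+O(e^{-\tau\re z}),
$$
and the statement follows from \eqref{Theta}.
\end{Proof}

\subsection{Step 5. Verification of the sufficient condition}

Fix $M$ and $g$ from Proposition \ref{pr10}. Define $\Psi_n$ by \eqref{Psi} with $s(x_n)=n/2$, so that $A_\pm=B_\pm(x_n)/w$. Let $z\in\Delta_n$, $n\gg1$. By \eqref{ReS}, $\|\Psi_n\|\le e^{n+O(\nu n)}$, and
$$
\re S=n+O(\nu n)\mbox{ for }n\le s\le n+2,\qquad\re S\le-3n/2\mbox{ for }4n\le s\le4n+5.
$$
By \eqref{Bpm} and \eqref{pest}, the functions $B_\pm$ vary by $O(e^{(2-L)n})$ on the interval $|s-n/2|\le1$. This interval contains $X$, $x_n$ and $x_{n+1}$.

The function $(\LL-\lambda)\Psi_n$ consists of the terms with derivatives of $\chi$ and of the term $iv\Psi_n$ for $x>x_n$. The latter is $O(e^{(2-L)n})$ in norm. Up to an error $O(e^{(4-L)n})$, the difference $\Psi_n-\Psi_{n+1}$ comes from the shift of the two cut-off functions. Hence
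$$
\|(\LL-\lambda)\Psi_n\|,\ \|\Psi_n-\Psi_{n+1}\|\le|D(z)|\,e^{-n+O(\nu n)}+e^{-1.4n}.
$$
By Proposition \ref{pr10}, we can take
$$
H_+=1+O(\nu),\qquad H_-(t)=1+\tau/2-30\tau t^2-O(\nu).
$$
Since $\tau$ and $\nu/\tau$ are small and $\cos t\le1-t^2/5$ on $[-\pi,\pi]$, condition \eqref{Acond} holds with $A=1+\tau/4$. Proposition \ref{pr7} completes the proof of Theorem \ref{th4}.

\section{Annex}

It remains to check \eqref{band} for the potentials of Theorem \ref{th3}. Dilations of $x$ and complex conjugation only permute the pairs $(a,\eta)$, so we may use them freely.

Let $Q=c$ with $\pi/2<\arg c<\pi$. Then $E(k)=k^2+c$, and $\ln|E(k)|$ has a nondegenerate minimum at $k_0=\sqrt{-\re c}$. A dilation changes $|c|$, so we may assume $k_0=1/4$.

Now let $P(s)=2\cos s+2\cos2s$, and let $k$ be near $\sqrt{5/8}$. Then $k^2$ is a simple eigenvalue of $(-id/ds+k)^2$ on periodic functions. For small $g$, the perturbation $gP$ moves it to
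$$
\mathcal{E}(k,g)=k^2+g^2e_2(k)+g^3e_3(k)+\dots
$$
This function is holomorphic in both variables, and its coefficients are real for real $k$ \cite[Ch.~VII]{Kato}. With $d_j=k^2-(k+j)^2$, the Rayleigh--Schr\"odinger formula gives
$$
e_3(k)=\frac2{d_1d_2}+\frac2{d_{-1}d_{-2}}+\frac2{d_1d_{-1}}=\frac3{(4k^2-1)(k^2-1)}.
$$
So for real $k$ and small $\tau>0$
$$
\im\mathcal{E}(k,i\tau)=\frac{3\tau^3}{(4k^2-1)(1-k^2)}+O(\tau^5),
$$
and this expansion can be differentiated in $k$. The leading term has a nondegenerate minimum at $k=\sqrt{5/8}$. Fix $\tau$ so small that $\im\mathcal{E}(k,i\tau)$ has a nondegenerate minimum nearby and $\partial_k\mathcal{E}\ne0$ there.

Take $Q=i(b+\tau P)$, so that $E(k)=ib+\mathcal{E}(k,i\tau)$. As $b\to+\infty$, the function $b\ln|E(k)/b|$ tends to $\im\mathcal{E}(k,i\tau)$ together with its derivatives. Thus \eqref{band} holds for all large $b$. A dilation turns $x^\alpha Q(x^\beta/\beta)$ into the first potential of Theorem \ref{th3}, with $\delta=2\tau/b$ and $\omega=1/(\beta\sqrt b)$. Theorem \ref{th3} now follows from Proposition \ref{pr8}.

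\begin{thebibliography}{99}

\bibitem{Lidskii} V.\,B. Lidskii, A non-self-adjoint operator of Sturm--Liouville type with discrete spectrum, Trudy Moskov. Mat. Obshch. 9 (1960), 45--79.

\bibitem{SS} A.\,M. Savchuk, A.\,A. Shkalikov, Spectral properties of the complex Airy operator on the half-line, Funct. Anal. Appl. 51 (2017); arXiv:1702.00627.

\bibitem{AH} Y. Almog, B. Helffer, On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent, Comm. Partial Differential Equations 40 (2015); arXiv:1410.5122.

\bibitem{T1} S. Tumanov, Completeness theorem for the system of eigenfunctions of the complex Schr\"odinger operator $\mathscr{L}_c=-d^2/dx^2+cx^{2/3}$, arXiv:1903.10594.

\bibitem{T2} S. Tumanov, Completeness theorem for the system of eigenfunctions of the complex Schr\"odinger operator $\mathscr{L}_{c,\alpha}=-d^2/dx^2+cx^\alpha$, arXiv:2101.01680.

\bibitem{Almog} Y. Almog, Problem 1.1 in the list of open problems of the AIM workshop ``Mathematical aspects of physics with non-self-adjoint operators'', 2015.

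\bibitem{Beurling} A. Beurling, Some theorems on boundedness of analytic functions, Duke Math. J. 16 (1949), 355--359.

\bibitem{HK} W.\,K. Hayman, B. Kjellberg, On the minimum of a subharmonic function on a connected set, in: Studies in Pure Mathematics, Birkh\"auser, 1983.

\bibitem{Volberg} A.\,L. Volberg, The logarithm of an almost analytic function is summable, Soviet Math. Dokl. 26 (1982), 238--243.

\bibitem{Davies} E.\,B. Davies, Semi-classical states for non-self-adjoint Schr\"odinger operators, Comm. Math. Phys. 200 (1999), 35--41.

\bibitem{FK} A. Fedotov, F. Klopp, Geometric tools of the adiabatic complex WKB method, arXiv:math-ph/0304048.

\bibitem{PT} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory, Academic Press, 1987.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.

\bibitem{Olver} F.\,W.\,J. Olver, Asymptotics and Special Functions, Academic Press, 1974.

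\end{thebibliography}

\end{document}
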